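# Infinite lifetime and exact lifetime laws for time quasicrystalline order in a quasiperiodically driven Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of time quasicrystalline (TQC) order in the disordered spin-1/2 chain of Marripour and Abouie. In this chain, Ising evolution alternates at frequency $\omega_d$ with $\pi$ pulses whose axis rotates at an incommensurate frequency $\Omega$. Simulations of up to eight spins suggested a prethermal order of finite lifetime. We prove that for odd length $L$ the lifetime is infinite. At high frequency, for most disorder realizations and for $L$ up to a small power of $\omega_d$, the spin autocorrelation oscillates subharmonically at all times and in every initial state. The cause is a selection rule created by the second frequency, which survives arbitrary weak local perturbations between the pulses. Without disorder, the ordered initial state oscillates forever for most frequency ratios and odd $L\lesssim\omega_d^{1/3}$. For even $L$ the lifetime is proportional to $\omega_d^{L}$, and we find the coefficient. We also prove that the first entanglement plateau has height $2\ln2-1$ and duration proportional to $\omega_d^4$, for $L\ge6$ and in the thermodynamic limit.

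## I. Introduction

Driven many-body systems can order in time. Periodic drives produce discrete time crystals, which respond at a fraction of the driving frequency [2,3]. Drives with several incommensurate frequencies produce time quasicrystals [4–6], which have been observed in spin ensembles [7].

Two processes limit such order. The system can heat, and it can tunnel between the two configurations that the drive exchanges. Tunnelling generically gives a finite time crystal a finite lifetime even when heating is absent [8,9].

Rigorous work on quasiperiodic drives has concentrated on heating. At high frequency, the heating time is at least stretched exponential for analytic drives [6,10] and at least polynomial for finitely differentiable ones [11]. These bounds cover a finite time, and they exclude drives that are switched on and off. Many-body localization under two tones has been argued for but not proved [12]. Its proofs for static chains require a level-statistics assumption [13,14] or a stretch free of resonances [15], and otherwise give finite-time results [16]. Undamped oscillations are known at tuned couplings [17–19]. In the Floquet models of Ref. [18] they are protected by symmetry, but their amplitude in generic states is exponentially small in $L$.

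Marripour and Abouie [1], building on Refs. [5,20], studied a random transverse-field Ising chain driven by rotating pulses. Exact diagonalization for $L=2,4,6,8$ showed peaks at $k\omega_d/2\pm\Omega$ with odd $k$, a signature of quasiperiodic time-translation symmetry breaking (QTTSB). It also showed a plateau in the entanglement entropy (EE) that lengthens with $\omega_d$. They identified the order as prethermal. They left open the frequency dependence of the plateau, the behavior of longer chains and the clean limit.

In this paper, we show that the lifetime depends on the parity of $L$. It is infinite for odd $L$ (Theorems 1 and 2) and proportional to $\omega_d^L$ for even $L$ (Theorem 3). We also obtain the exact law of the plateau (Theorem 4). To our knowledge, Theorem 1 is the first proof of permanent TQC order with amplitude close to one in an interacting chain with independent random couplings, without tuning the couplings or the fields.

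Several ideas come from earlier work. The emergence of symmetries from translations of the driving phases is developed in Ref. [6], and anticommuting emergent symmetries protect the edge modes of Ref. [21]. Our iteration is of Kolmogorov–Arnold–Moser type, as used for driven two-level systems [22] and static disordered chains [13,15]. Entanglement growth by dephasing is the mechanism of Ref. [23].

Section II introduces the model and gives the lifetimes. Section III treats the EE, Sec. IV treats perturbations and long chains, and Sec. V concludes. The appendices contain the main proofs.

## II. Quasiperiodically driven spin chain

We consider the Hamiltonian of Ref. [1] on an open chain, with Pauli operators $X_i,Y_i,Z_i$:

$$
H(t)=\chi(t)\Big[\sum_{i=1}^{L-1}J_iZ_iZ_{i+1}+\sum_{i}h_iX_i\Big]+\frac{\pi}{T}[1-\chi(t)]\sum_i\big(Y_i\cos\Omega t-X_i\sin\Omega t\big)+\frac\Omega2\sum_iZ_i. \tag{1}
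$$

Here $T=2\pi/\omega_d$. The switch $\chi$ equals 1 on the *Ising intervals* $|t-nT|\le T/4$ and vanishes on the *pulses* between them. The $J_i$ are independent and uniform on either $[-J/2,J/2]$ or $[J/2,3J/2]$. The fields $h_i\in[0,h]$ are independent of the $J_i$. An overbar denotes the disorder average.

Except in Theorem 2, the ratio $\beta=\Omega/\omega_d$ is fixed and satisfies

$$
\operatorname{dist}\big(m\beta,\tfrac12\mathbb Z\big)\ge\gamma|m|^{-\nu}\qquad(m\ne0) \tag{2}
$$

for some $\gamma,\nu>0$. This holds for almost every $\beta$ and for the value $\sqrt2/4$ used in Ref. [1].

We allow the perturbation

$$
\delta H(t)=\chi(t)\sum_i\big[J'Z_iZ_{i+2}+\lambda P_i(t)\big]. \tag{3}
$$

The next-nearest-neighbor (NNN) coupling $J'$ is arbitrary. Each $P_i(t)$ is a traceless Hermitian $T$-periodic operator on sites $i,i+1,i+2$, of norm at most one and independent of the couplings. The small parameter is $\lambda\ge T$; if the $P_i$ vanish, take $\lambda=T$. Constants $C$, and the meaning of "small", depend only on $J,h,J',\gamma,\nu$.

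**Emergent symmetries:** The last two terms of Eq. (1) generate

$$
U_0(t)=e^{-i\Omega tM^z}e^{-i\phi(t)M^y},
$$

where $M^z=\frac12\sum_iZ_i$ and $M^y=\frac12\sum_iY_i$. The angle $\phi$ equals $n\pi$ on the $n$th Ising interval and is linear in between. Write the full evolution as $U=U_0U_I$. The generator $H_I$ of $U_I$ vanishes during the pulses. For $\delta H=0$, on the $n$th Ising interval,

$$
H_I=\sum_iJ_ib_i+\sum_ih_i\big[(-1)^nX_i\cos\Omega t-Y_i\sin\Omega t\big],\qquad b_i=Z_iZ_{i+1}. \tag{4}
$$

With or without $\delta H$, it has the form

$$
H_I(t)=\sum_m H_m(t)e^{im\Omega t},\qquad H_m(t+2T)=H_m(t). \tag{5}
$$

With $\mathcal Y=\prod_iY_i$ and $\mathcal Z=\prod_iZ_i$, the harmonics obey

$$
H_m(t+T)=\mathcal YH_m(t)\mathcal Y,\qquad \mathcal ZH_m(t)\mathcal Z=(-1)^mH_m(t). \tag{6}
$$

Indeed, the rotation about $z$ attaches $e^{im\Omega t}$ to the part of an operator that raises $M^z$ by $m$, and that part has parity $(-1)^m$. Each completed pulse conjugates by $\mathcal Y$, which commutes with $\mathcal Z$ up to a sign.

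Let $|s\rangle$, with $s_i=\pm1$, be the joint eigenstates of the $Z_i$. The first relation in Eq. (6) makes $|s\rangle$ and $|{-s}\rangle$ degenerate, so any static tunnelling between them would destroy the order. For odd $L$, the second relation says that a flip of all spins carries an odd harmonic $m$. Its frequency $k\omega_d/2+m\Omega$ then never vanishes.

**QTTSB:** The following theorem shows that this selection rule holds beyond perturbation theory.

**Theorem 1.** *There is an absolute constant $a>0$ with the following property. Let $\lambda$ be small and let $L\le\lambda^{-a}$ be odd. With probability at least $1-C\lambda^{1/120}$, the evolution under $H+\delta H$ satisfies*

$$
U(t)=U_0(t)\,W(t)\,e^{-iDt}\,W(0)^\dagger\qquad\text{for all }t\in\mathbb R. \tag{7}
$$

*Here $D$ is a time-independent function of the $Z_i$ that commutes with $\mathcal Y$. The unitary $W$ has an absolutely convergent expansion of the form (5), and $\|W(t)-1\|\le\lambda^{1/4}/4$.*

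The proof is in Appendix A. Since $D$ commutes with each $Z_i$, the Heisenberg operators satisfy

$$
\|Z_i(t)-(-1)^nZ_i\|\le\lambda^{1/4} \tag{8}
$$

on the $n$th Ising interval, for every $n$. Hence the autocorrelation $C^{zz}(t)=L^{-1}\sum_i\langle Z_i(t)Z_i\rangle$ alternates forever in any state, including the infinite-temperature state.

The incommensurate frequency appears in the transverse magnetization. We have

$$
U_0^\dagger X_iU_0=(X_i\cos\phi+Z_i\sin\phi)\cos\Omega t-Y_i\sin\Omega t,
$$

so every initial state $|s\rangle$ gives

$$
\langle X_i(t)\rangle=s_i\sin\phi(t)\cos\Omega t+O(\lambda^{1/4})\qquad\text{for all }t. \tag{9}
$$

By Eq. (7), the infinite-time Fourier amplitudes of this signal exist. At $k\omega_d/2\pm\Omega$ with odd $k$, integrating Eq. (9) gives the modulus

$$
\frac{\sqrt2}{\pi|k^2-4|}+O(\lambda^{1/4}).
$$

These peaks have zero width and no shift, and they lie outside the frequencies $\mathbb Z\omega_d+\mathbb Z\Omega$ of the drive.

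The $x$-polarized state $|+\rangle$ used in Ref. [1] obeys Eq. (8), but its transverse signal dephases. For $\delta H=0$ and an interior site, Appendix A shows that as $T\to0$,

$$
\overline{\langle X_i(t)\rangle}=\cos\phi(t)\cos\Omega t\,\big(\overline{\cos J_it}\big)^2+o(1), \tag{10}
$$

uniformly in $t$ and in odd $L\le T^{-a}$. For this state the transverse peaks have a width of order $J$ at any high frequency.

**Clean chains:** Our proof of Theorem 1 gives $a=10^{-6}$, which we have not optimized. For an ordered initial state we can treat much longer chains, and no disorder is needed.

**Theorem 2.** *Let $\delta H=0$, let $T$ be small, and let $L\le T^{-1/3}$ be odd. Fix any couplings with $0<J_{\min}\le|J_i|\le 2J$, and let $s$ minimize $\sum_iJ_is_is_{i+1}$. For all $\beta\in[0,1]$ outside a set of measure $CT^{1/30}$, there is a real $E$ such that*

$$
\sup_{t\in\mathbb R}\big\|U(t)|s\rangle-e^{-iEt}U_0(t)|s\rangle\big\|\le CT^{1/5}/J_{\min}.
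$$

In particular, Eq. (9) holds forever, with error $O(T^{1/5})$, for a uniform ferromagnet started from the fully polarized state. The proof applies unchanged to unfrustrated couplings on any connected graph of bounded degree.

**Even chains:** For even $L$, tunnelling is allowed. Put $\theta=2\pi\beta$ and define

$$
\alpha_{x,y}=\frac1{\theta^2}\Big[1+\rho_{x,y}^2-\frac{8\rho_{x,y}}{\theta}\sin\frac\theta4\Big],\qquad \rho_x=\frac1{2\cos(\theta/4)},\quad \rho_y=\frac{\cos(\theta/4)}{\cos(\theta/2)}. \tag{11}
$$

Both constants are positive. At $\beta=\sqrt2/4$, they are $\alpha_x\approx0.046$ and $\alpha_y\approx0.208$.

**Theorem 3.** *Let $\delta H=0$ and fix $L=2c$. For almost all couplings and every initial state $|s\rangle$, as $T\to0$,*

$$
\langle Z_i(t)\rangle=s_i\cos\phi(t)\,\cos(2\Gamma_sT^Lt)+o(1),
$$

*uniformly for bounded $T^Lt$. The coefficient is*

$$
\Gamma_s=2^{c-1}\Big(\prod_{i=1}^Lh_i\Big)\frac{\prod_{k=1}^{c}J_{2k-1}(\alpha_x-\alpha_ys_{2k-1}s_{2k})}{\prod_{k=1}^{c-1}J_{2k}}. \tag{12}
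$$

The proof is in Appendix B. If $\alpha_x\ne\alpha_y$ and no $h_i$ vanishes, the subharmonic peak splits in two. The signal first vanishes at a time asymptotic to

$$
\frac{\pi}{4|\Gamma_s|}\Big(\frac{\omega_d}{2\pi}\Big)^{L}.
$$

All the lengths reported in Ref. [1] are even. Adding one spin to such a chain turns this power law into an infinite lifetime.

## III. Entanglement entropy

Let $S(t)$ be the half-chain EE of $U(t)|+\rangle$. Reference [1] defines the prethermal time $\tau_{\rm pre}$ as the duration of the first plateau of $S$. To state its law, let $\mathcal S(\Phi,y,y')$ be the entropy between spins $1,2$ and spins $3,4$ in the four-spin state

$$
e^{-i(\Phi Z_2Z_3+yZ_1Z_3+y'Z_2Z_4)}|+\rangle.
$$

Define also

$$
g_i=2\alpha_x\alpha_y\,h_{i+1}^2J_iJ_{i+1}\Big[\frac{h_i^2J_i}{J_{i-1}^2-J_{i+1}^2}+\frac{h_{i+2}^2J_{i+1}}{J_{i+2}^2-J_i^2}\Big]. \tag{13}
$$

**Theorem 4.** *Let $\delta H=0$, let $L=2c\ge6$, and let the $h_i$ be independent and uniform on $[0,h]$. Let $T\to0$ and $t\to\infty$ with $T^4t\to u\in[0,\infty)$. The length may depend on $T$ in any way. Then $S(t)$ converges in distribution to*

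$$
\mathcal S(\Phi,ug_{c-1},ug_c),
$$

*where $\Phi$ is uniform on $[0,2\pi]$ and independent of the disorder. For bounded $L$, the disorder average converges as well.*

The proof is in Appendix B. The limit does not depend on $L$. Its mean $\mathcal F(u)$ is continuous, and

$$
\mathcal F(0)=2\ln2-1,\qquad \mathcal F(u)>2\ln2-1\quad(u>0). \tag{14}
$$

To see this, note that at $u=0$ the Schmidt weights are $\cos^2\Phi$ and $\sin^2\Phi$, and the average of $\cos^2\Phi\ln\cos^2\Phi$ is $\frac12-\ln2$.

For general $y,y'$, measuring $Z_1$ and $Z_4$ leaves a state of entropy $\mathcal S(\Phi,0,0)$. Local measurements cannot increase the mean entanglement, so $\mathcal S(\Phi,y,y')\ge\mathcal S(\Phi,0,0)$. The inequality is strict at $\Phi=0$, and hence nearby, unless $y,y'\in\frac\pi2\mathbb Z$. For $u>0$ that exception has probability zero.

The EE therefore stays on its plateau for $1/J\ll t\ll T^{-4}$ and leaves it when $T^4t$ is of order one. Since $g_i$ scales as $\alpha_x\alpha_yJh^4$,

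$$
\tau_{\rm pre}\asymp\frac{\omega_d^4}{\alpha_x\alpha_yJh^4}. \tag{15}
$$

This answers, at high frequency, the question posed in Ref. [1]. The plateau ends through dephasing by induced NNN couplings, and the TQC order outlives it.

## IV. Stability of the TQC phase

### A. NNN couplings and other perturbations between pulses

Theorem 1 already includes $\delta H$. Every fixed NNN coupling is tolerated once the frequency is high enough. The operators $P_i$ need not respect any spin symmetry, because Eq. (6) is produced by the drive. The lifetime is thus infinite throughout an open set of perturbations acting between the pulses.

The theorem also applies to the infinite diluted chain. Take $\delta H=0$ and remove each bond independently with a fixed probability $p>0$. A site lies in a segment of length $\ell$ with probability $\ell p^2(1-p)^{\ell-1}$. The sum over odd $\ell$ is

$$
\frac{1+(1-p)^2}{(2-p)^2}\ge\frac12.
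$$

As $T\to0$, a fraction at least $\frac12-o(1)$ of all spins therefore obeys Eq. (8) forever.

### B. Imperfect rotations and long chains

As in Ref. [1], let a factor $1-\epsilon$ multiply $Y_i\cos\Omega t$ in Eq. (1). This violates the second relation in Eq. (6). The proof of Theorem 1 still gives a finite-time bound, valid for every length.

**Corollary.** *Let $\lambda$ be small, $|\epsilon|\le\lambda T$, and $L$ arbitrary. For each site $i$, with probability at least $1-C\lambda^{1/120}$,*

$$
\|Z_i(nT)-(-1)^nZ_i\|\le C\lambda^{1/4}\qquad\text{for }|nT|\le\exp[\min(L,\lambda^{-a})].
$$

*Proof.* If $L\le\lambda^{-a}$, let $\Lambda$ be the whole chain. Otherwise let $\Lambda$ consist of the sites within distance $\ell=\lfloor\lambda^{-a}/3\rfloor$ of $i$. Apply part 3 of Appendix A to the terms of $H_I$ inside $\Lambda$, and put $\tau_i=WZ_iW^\dagger$. This operator is within $\lambda^{1/4}$ of $Z_i$.

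Only two things change $U_I^\dagger\tau_iU_I$. The remainder (A8) does so at a rate at most $2\lambda^{1/4}2^{-60|\Lambda|}$. The terms crossing the boundary of $\Lambda$, if any, do so at a rate at most $C\lambda^{(\ell-1)/1920}$, by Eq. (A9). Integration over the stated times gives the claim. ∎

## V. Conclusion and outlook

At high frequency, the TQC order of Eq. (1) is permanent in odd chains and has a lifetime proportional to $\omega_d^L$ in even chains. The entanglement plateau follows a separate law, $\tau_{\rm pre}\propto\omega_d^4$, which persists in the thermodynamic limit. Comparing chains of five and six spins would test the parity effect.

Our results are asymptotic and give no numerical bounds at the frequencies simulated in Ref. [1]. The infinite lifetime is proved for ideal pulses and for connected chains whose length is bounded by a power of $\omega_d$. Whether it survives in the connected infinite chain at fixed frequency remains open, and is closely tied to localization under two-tone driving [12].

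## Appendix A: Proofs of Theorems 1 and 2

### 1. The iteration

All operators below have the form (5). Passing to the frame $e^{-iA(t)}$ replaces a Hamiltonian $H$ by

$$
e^{i\,\mathrm{ad}A}H-\int_0^1e^{iy\,\mathrm{ad}A}\dot A\,dy.
$$

Suppose that $H=D+V$ with $D$ static, and that

$$
\dot A+i[D,A]=Q. \tag{A1}
$$

Since $e^{i\,\mathrm{ad}A}D=D+\int_0^1e^{iy\,\mathrm{ad}A}\,i[A,D]\,dy$, the new Hamiltonian is $D+(V-Q)+\mathcal R$, where

$$
\mathcal R=(e^{i\,\mathrm{ad}A}-1)V-\int_0^1(e^{iy\,\mathrm{ad}A}-1)Q\,dy.
$$

In any norm with $\|[A,A']\|\le2\|A\|\|A'\|$, the condition $\|A\|\le1/4$ gives

$$
\|\mathcal R\|\le3\|A\|\,(\|V\|+\|Q\|). \tag{A2}
$$

If $E$ is real and $\operatorname{dist}(E,\frac\pi T\mathbb Z)\ge\delta$, the equation $\dot y+iEy=f$ has the unique $2T$-periodic solution

$$
\mathcal G_Ef(t)=\frac{1}{1-e^{-2iET}}\int_0^{2T}e^{-iEt'}f(t-t')\,dt'.
$$

In the supremum norm,

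$$
\|\mathcal G_E\|\le2/\delta,\qquad \mathcal G_E-\mathcal G_{E'}=i(E'-E)\,\mathcal G_E\mathcal G_{E'}. \tag{A3}
$$

For $E=0$ and $f$ of zero mean we take the primitive of zero mean, an operation of norm at most $2T$. These bounds need no smoothness of $f$, so the switching causes no difficulty.

*Preliminary step.* Let

$$
D_0=\tfrac12\sum_i(J_ib_i+J'Z_iZ_{i+2}).
$$

Let $O$ be $H_I-D_0$ without the terms proportional to $\lambda$ or $\epsilon$. It has harmonics $|m|\le1$, and its $m=0$ harmonic has zero mean. We use Eq. (A1) with $D=0$, $V=H_I$ and $Q=O$. The result is a Hamiltonian $D_0+V_0$, and we will show that $\|V_0\|\le\eta_0$ for a suitable small $\eta_0$.

*Main steps.* Set

$$
\eta_{j+1}=\eta_j^{3/2},\qquad K_j=(j+1)^2\ln(1/\eta_j),\qquad \mu_0=2,\qquad \mu_{j+1}=\mu_j-(j+1)^{-2}.
$$

Then $\mu_j>0$, and $K_j\le[\ln(1/\eta_j)]^{1.1}$ for all $j$ if $\eta_0$ is small. The norm at step $j$ weights harmonic $m$ by $e^{\mu_j|m|}$. A harmonic with $|m|>K_j$ thus gains a factor $\eta_j$ in the next norm.

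Given $D_j+V_j$ with $\|V_j\|\le\eta_j$, we split $V_j=V^<+V^>$, where $V^<$ has only $|m|\le K_j$. Let $\langle V^<\rangle$ be a static part of $V^<$, specified below. We solve Eq. (A1) with $D=D_j$ and $Q=V^<-\langle V^<\rangle$, and put

$$
D_{j+1}=D_j+\langle V^<\rangle,\qquad V_{j+1}=V^>+\mathcal R.
$$

We will arrange that $V^>$ has norm at most $\eta_j^2$ at step $j+1$, and that

$$
\|A_j\|\le\eta_j^{31/60}. \tag{A4}
$$

Equation (A2) then gives

$$
\|V_{j+1}\|\le\eta_j^2+9\eta_j^{91/60}\le\eta_{j+1}.
$$

In each case the solution of Eq. (A1) is unique in the sectors where $Q$ is supported, given the zero-mean convention. It therefore inherits Hermiticity and the relations (6) from $Q$ and $D_j$. Commutators and our truncations also preserve these properties.

The norms dominate the operator norm. If all steps can be carried out, $D_j$ converges to an operator $D$, and the ordered product of the unitaries $e^{-iA}$ converges to a unitary $W$. The evolution under $D_j+V_j$ differs from $e^{-iD_jt}$ by at most $\eta_j|t|$. Letting $j\to\infty$ at fixed $t$ gives Eq. (7), with $\|D-D_0\|\le2\eta_0$.

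### 2. Proof of Theorem 1

*Norm.* Fix the fields. Write $X_F=\prod_{i\in F}X_i$ and $Z_B=\prod_{i\in B}Z_i$, and expand

$$
V=\sum_{F,B,m}v_{F,B,m}(t)\,X_FZ_B\,e^{im\Omega t}.
$$

Let $\ell(B)$ be the number of sites in the smallest interval containing $B$. At step $j$ use

$$
\|V\|=\sum_{F,B,m}e^{\kappa_j\ell(F\cup B)+\mu_j|m|}\,|v_{F,B,m}|. \tag{A5}
$$

Here $|v|$ is the supremum of the modulus plus the Lipschitz constant in $\mathbf J=(J_i)$, for the maximum metric. Both are taken uniformly in $t$, over the couplings not yet discarded. Strings that fail to commute must overlap, so $\|[A,A']\|\le2\|A\|\|A'\|$.

*Parameters.* Take $a=10^{-6}$ and

$$
\eta_0=\lambda^{1/2},\qquad q_j=\eta_j^{-1/120},\qquad r_j=\lfloor\log_2q_j\rfloor,\qquad \kappa_0=\tfrac14\ln q_0=\tfrac1{960}\ln(1/\lambda).
$$

Put $\kappa_{j+1}=\kappa_j-84$ if $r_j<L$, and $\kappa_{j+1}=\kappa_j$ otherwise. Since $r_j\ge(3/2)^j$, the total decrease is at most $84+210\ln L\le\kappa_0/2$. Hence

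$$
\kappa_j\ge\tfrac1{1920}\ln(1/\lambda)\qquad\text{for all }j. \tag{A6}
$$

Let $V^<$ contain the terms with $|m|\le K_j$ and $\ell(F\cup B)\le r_j$. Longer strings exist only if $r_j<L$, and they gain a factor $e^{-84(r_j+1)}\le\eta_j$ in the next norm. This gives the required bound on $V^>$. Let $\langle V^<\rangle$ be the time average of the terms with $F=\emptyset$ and $m=0$. Every $D_j$ is then diagonal.

Because $L\le q_0^{1/5}$, the operators $H_I$, $O$ and $D_j$ have norm at most $CLe^{3\kappa_0}\le q_0$. The preliminary generator has norm at most $CTq_0$, by Eqs. (2) and (A3). Thus $\|V_0\|\le C\lambda q_0^2\le\eta_0$.

*The three kinds of terms.* Drop the index $j$, and write $D=\sum_Bd_BZ_B$. Then

$$
[D,X_F]=X_F\Delta_F,\qquad \Delta_F=-2\sum_{|B\cap F|\text{ odd}}d_BZ_B.
$$

For a term $f(t)X_FZ_Be^{im\Omega t}$ of $Q$, we seek a solution $X_F\,y(t)\,e^{im\Omega t}$ of Eq. (A1) with $y$ diagonal. This requires

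$$
[\partial_t+i(m\Omega+\Delta_F)]\,y=fZ_B. \tag{A7}
$$

Put $\delta=q^{-7}$. For small $\lambda$, we have $2K+1\le q$ and $\omega_d\gamma K^{-\nu}\ge\delta$ at every step.

(i) If $F=\emptyset$, then $\Delta_F=0$. Either $m=0$ and $f$ has zero mean, or Eq. (2) applies. In both cases $|y|\le2|f|/\delta$.

(ii) If $F$ is the whole chain, then again $\Delta_F=0$, because $D$ commutes with $\mathcal Y$. By Eq. (6), $|F|+m$ is even. **Since $L$ is odd, $m\ne0$**, and Eq. (2) gives the same bound. This is the only use of the parity of $L$.

(iii) Otherwise some bond has exactly one end in $F$. We treat this case by discarding resonant couplings.

*Discarded couplings.* Let $R$ be the least integer with $e^{\kappa R}\ge q^{19}$. As $e^\kappa\le q^{1/4}$ and $\kappa$ is large,

$$
e^{\kappa R}\le q^{20},\qquad R\ge2,\qquad 2^{2R}\le q.
$$

Let $\Delta_F^R$ be the part of $\Delta_F$ with $\ell(B)\le R$. We discard $\mathbf J$ if

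$$
\operatorname{dist}\big(m\Omega+\Delta_F^R(s),\tfrac\pi T\mathbb Z\big)<\delta
$$

for some $F$ of type (iii) with $\ell(F)\le r$, some configuration $s$, and some $|m|\le K$.

There are at most $L2^r\le q^2$ sets $F$. Each $\Delta_F^R$ depends on at most $r+2R$ spins, so it takes at most $q^2$ values. There are therefore at most $q^5$ conditions.

For one condition, choose a bond $i$ with exactly one end in $F$, and fix all other couplings. The contribution of $D_0$ to $\Delta_F^R(s)$ is $\pm J_i$ plus a constant. The contribution of $D-D_0$ has Lipschitz constant at most $4\eta_0$. On the surviving values of $J_i$, the map $J_i\mapsto\Delta_F^R(s)$ thus changes distances by a factor between $1/2$ and $2$.

Its range has diameter at most $2J\ll\pi/T$, so only one lattice point matters. The discarded values of $J_i$ have measure at most $4\delta$. By Fubini's theorem, the total discarded probability is at most

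$$
C\sum_jq_j^{-2}\le C\lambda^{1/120}.
$$

*Solution in case (iii).* Let $I$ be the smallest interval containing $F\cup B$. Let $I^+$ extend it by $R$ sites on each side, within the chain. For diagonal $y=\sum_{B'}y_{B'}Z_{B'}$ define

$$
\|y\|_I=\sum_{B'}e^{\kappa\ell(I^+\cup B')}|y_{B'}|.
$$

Consider first $\mathcal L=\partial_t+i(m\Omega+\Delta_F^R)$. For a scalar function $f$, the solution $\mathcal L^{-1}f$ depends only on the spins in $I^+$. The Lipschitz constant of $\Delta_F^R(s)$ is at most $2q$. By Eq. (A3), each value of $\mathcal L^{-1}f$ therefore has norm at most

$$
(2/\delta+8q/\delta^2)|f|\le10q^{15}|f|.
$$

Its expansion in strings $Z_{B'}$ has at most $2^{|I^+|}\le q^2$ coefficients, each a signed average of these values. Strings inside $I^+$ leave the weight in $\|\cdot\|_I$ unchanged, and $\mathcal L$ commutes with multiplication by any $Z_{B'}$. Hence $\|\mathcal L^{-1}\|\le10q^{17}$ in this norm.

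Each string $Z_{B'}$ in $\Delta_F-\Delta_F^R$ meets $I$ and has $\ell(B')>R$. Multiplying by it lengthens an interval containing $I^+$ by at most $\ell(B')-R$. Multiplication by $\Delta_F-\Delta_F^R$ thus has norm at most

$$
2\|D\|e^{-\kappa R}\le2q^{-18}.
$$

The Neumann series for Eq. (A7) converges, and

$$
\|y\|_I\le20q^{17}e^{\kappa|I^+|}|f|\le20q^{57}e^{\kappa|I|}|f|.
$$

The left side bounds the spatially weighted norm of $X_Fy$. Summing over all terms of $Q$, and using $\|Q\|\le2\eta$, we obtain

$$
\|A\|\le40q^{57}\eta\le q^{58}\eta=\eta^{31/60}.
$$

This is Eq. (A4), so the iteration converges. Finally, the norms of all generators sum to at most $CTq_0+2\lambda^{31/120}\le\lambda^{1/4}/4$, which bounds $\|W-1\|$. ∎

### 3. Further consequences of the proof

*Without symmetry.* Case (ii) does not occur while $r_j<L$. For any $L\le\lambda^{-a}$ and $|\epsilon|\le\lambda T$, we can therefore iterate up to the first $j$ with $r_j\ge L$. There $\eta_j\le\min(\eta_0,2^{-120L})$, so the remainder satisfies

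$$
\|V_j\|\le\lambda^{1/4}\,2^{-60L}. \tag{A8}
$$

In this case $W$ denotes the finite product.

*Locality.* Fix a site $i$. Weight a string by $e^{\kappa\ell(F\cup B\cup\{i\})}$, with $\kappa$ the lower bound in Eq. (A6). In this norm, commutation with $A$ still costs at most $2\|A\|$. Both $WZ_iW^\dagger$ and $W^\dagger Z_iW$ therefore have norm at most $2e^\kappa$. The strings in either operator that reach distance $n$ or more from $i$ have total operator norm at most

$$
2e^{-\kappa n}=2\lambda^{n/1920}. \tag{A9}
$$

*Proof of Eq. (10).* Under $e^{-iDt}$ and in the state $|+\rangle$, the expectations of $Y_i$ and $Z_i$ vanish by the symmetry $s\to-s$. That of $X_i$ is the average of $e^{i\Delta_{\{i\}}(s)t}$ over $s$.

Now $\Delta_{\{i\}}=-J_{i-1}b_{i-1}-J_ib_i+O(\eta_0)$, in both the supremum and Lipschitz norms. Fix $s$ and all couplings except $J_i$. On the surviving set, $\Delta_{\{i\}}$ has density at most $(1+o(1))/J$, supported within $o(1)$ of its unperturbed range. The surviving set has probability $1-o(1)$. The law of $\Delta_{\{i\}}$ thus converges to its unperturbed law in total variation. The characteristic functions converge uniformly in $t$, which gives Eq. (10). ∎

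### 4. Proof of Theorem 2

Measure time in units of $T$. Then $\Omega$ becomes $2\pi\beta$, the lattice in Eq. (A3) becomes $\pi\mathbb Z$, and $\|H_I\|\le CLT\le CT^{2/3}$. We use the norm

$$
\|V\|=\sum_me^{\mu_j|m|}|V_m|,
$$

where $|V_m|$ is the supremum of the operator norm plus the Lipschitz constant in $\beta$. Now $V^<$ contains all harmonics $|m|\le K_j$, and $\langle V^<\rangle$ is the time average of the $m=0$ harmonic. The matrices $D_j$ need not be diagonal, but they commute with $\mathcal Z$ by Eq. (6).

First discard the ratios that violate

$$
\operatorname{dist}(2\pi m\beta,\pi\mathbb Z)\ge T^{1/30}|m|^{-3/2}
$$

for some $m\neq0$. They have measure $O(T^{1/30})$. By Eq. (A3), the preliminary generator has norm at most $CT^{2/3-1/15}=CT^{3/5}$. Hence $\|V_0\|\le CT^{19/15}\le\eta_0:=T^{6/5}$.

At step $j$ we must invert $\mathcal L_m=\partial_t+2\pi im\beta+i\,\mathrm{ad}D_j$. For $m=0$, a Neumann series in $\mathrm{ad}D_j$ does this on functions of zero mean, with norm $O(1)$. For $m\ne0$ there are two regimes.

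If $K_j\le T^{-2/5}$, then

$$
\|\mathcal G_{2\pi m\beta}\|\le2K_j^{3/2}T^{-1/30}\le2T^{-19/30},\qquad \|\mathrm{ad}D_j\|\le CT^{20/30}.
$$

The Neumann series converges, and in the supremum norm $\|\mathcal L_m^{-1}\|\le4K_j^{3/2}T^{-1/30}\le\eta_j^{-1/8}$.

If $K_j>T^{-2/5}$, then $\ln(1/\eta_j)\ge T^{-4/11}\gg L$, so $4^L\le\eta_j^{-1/100}$. Put $\delta=\eta_j^{1/10}$. Discard $\beta$ if

$$
\operatorname{dist}(2\pi m\beta+E-E',\pi\mathbb Z)<\delta
$$

for some $0<|m|\le K_j$ and some eigenvalues $E,E'$ of $D_j$. By Weyl's inequality, the ordered eigenvalues have Lipschitz constant at most $2\eta_0$ in $\beta$. Each condition involves $O(|m|)$ lattice points, and each point removes measure $O(\delta/|m|)$. This step thus removes at most $C4^LK_j\delta\le\eta_j^{1/20}$. Solving entry by entry in an eigenbasis of $D_j$ gives $\|\mathcal L_m^{-1}\|\le2^{L+1}/\delta\le\eta_j^{-1/8}$.

In both regimes, the resolvent identity bounds the Lipschitz constant of $\mathcal L_m^{-1}$ by $CK_j\eta_j^{-1/4}$. Hence $\|A_j\|\le\eta_j^{2/3}$, which implies Eq. (A4). The total discarded measure is $O(T^{1/30})$.

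In the original units we obtain Eq. (7) with

$$
\|W-1\|\le CT^{3/5},\qquad \|D-D_0\|\le2T^{1/5},\qquad [D,\mathcal Z]=0.
$$

For odd $L$, the ground states $|s\rangle$ and $|{-s}\rangle$ of $D_0$ have opposite parity. In its own parity sector, $|s\rangle$ is the unique ground state, with a gap of at least $J_{\min}$. So $D$ has an eigenvector within $CT^{1/5}/J_{\min}$ of $|s\rangle$, and the theorem follows. ∎

## Appendix B: Proofs of Theorems 3 and 4

### 1. High-frequency expansion

Here $\delta H=0$, and constants may depend on the fixed length and couplings. We assume that $\sum_in_iJ_i\ne0$ for all nonzero $(n_i)$ with $n_i\in\{0,\pm1\}$. This holds almost surely.

In the variable $x=t/T$, the Hamiltonian is $TH_I$. Remove its oscillating part order by order in $T$, using Eq. (A1) with $D=0$. Each order has finitely many harmonics, so the primitives are bounded. After $N$ orders, Duhamel's formula gives

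$$
U_I(t)=e^{-iH_{\rm eff}t}+O(T+T^N|t|),\qquad H_{\rm eff}=D_0+\sum_{n=2}^NT^{n-1}H^{(n)}. \tag{B1}
$$

Each $H^{(n)}$ is a combination of nested commutators of $n$ factors chosen from $J_ib_i$, $h_iX_i$ and $h_iY_i$. It commutes with $\mathcal Y$ and $\mathcal Z$, by Eq. (6).

A nonzero nested commutator is a multiple of one Pauli string. The sites it touches form an interval, and every bond of that interval occurs among its factors. Otherwise the factors would split into two commuting groups. Three facts follow.

**(a) Flips.** A term that flips a nonempty set $F$ has $|F|$ even. It has at least $|F|$ field factors and $|F|-1$ bond factors, so its order in $T$ is at least $2|F|-2\ge|F|$. Order exactly $|F|$ occurs only for adjacent pairs, with coefficient proportional to $J_ih_ih_{i+1}$.

**(b) Diagonal terms.** Through order $T^4$, these only renormalize the coefficients of the $b_i$. Indeed, a diagonal term has an even number of field factors on each site and at most five factors in total. If the fields lie on one site $i$, the string is $Z_i$ times a function of $Z_{i\pm1}$. Symmetry under $\mathcal Y$ leaves $b_{i-1}$ and $b_i$. If the fields lie on two sites, there is only one bond factor, and the string is again a $b_i$.

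**(c) Pair flips.** The off-diagonal part of order $T^2$ is

$$
T^2\sum_iJ_ih_ih_{i+1}(\alpha_xX_iX_{i+1}+\alpha_yY_iY_{i+1})=T^2\sum_iw_iX_iX_{i+1}, \tag{B2}
$$

where $w_i=J_ih_ih_{i+1}(\alpha_x-\alpha_yb_i)$.

To derive Eq. (B2), begin the expansion by removing the fields in Eq. (4), with the generator $T\sum_ih_i(\xi X_i+\zeta Y_i)$. For $x=n+y$ and $|y|\le1/4$, the required primitives are

$$
\xi=\frac{(-1)^n}{\theta}\operatorname{Im}\big[e^{i\theta n}(e^{i\theta y}-\rho_y)\big],\qquad \zeta=\frac1\theta\operatorname{Re}\big[e^{i\theta n}(e^{i\theta y}-\rho_x)\big].
$$

They are constant during the pulses, and continuity fixes $\rho_x$ and $\rho_y$ as in Eq. (11). This step sends

$$
Z_i\mapsto Z_i+2Th_i(\xi Y_i-\zeta X_i)+O(T^2h_i^2).
$$

The remaining pure-field terms contain some $h_i^2$. Later steps therefore add only terms that contain some $h_i^2$ or at least two couplings. The coefficient of $T^2J_ih_ih_{i+1}$ is thus the time average of

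$$
4\chi\,(\xi Y_i-\zeta X_i)(\xi Y_{i+1}-\zeta X_{i+1}).
$$

The mixed terms vanish by symmetry under $\mathcal Y$. Averaging over the equidistributed phase $\theta n$ gives the other two coefficients,

$$
\frac2{\theta^2}\int_{-1/4}^{1/4}|e^{i\theta y}-\rho_{x,y}|^2\,dy=\alpha_{x,y}>0.
$$

### 2. Proof of Theorem 3

Take $N=L+2$. In each sector $\mathcal Y=\pm1$, the spectrum of $D_0$ is simple. The eigenvalues $E_\pm$ of $H_{\rm eff}$ that arise from $|s\rangle\pm\mathcal Y|s\rangle$ therefore have convergent perturbation series. The normalized eigenvectors change by $O(T)$.

The two series differ only in terms containing a sequence of flips from $s$ to $-s$. By (a), such terms have order at least $T^L$. At that order they use each of the pairs $(1,2),(3,4),\dots,(L-1,L)$ exactly once, and nothing else. The coefficient of $T^L$ in $E_+-E_-$ is thus the same as for

$$
D_0+T^2\sum_{k=1}^cw_{2k-1}X_{2k-1}X_{2k}.
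$$

This Hamiltonian conserves every $b_{2k-1}$. Once these are fixed, it is an open transverse-field Ising chain of $c$ spins, with fields $T^2w_{2k-1}$ and couplings $\pm J_{2k}/2$. Its spectrum consists of the sums $\sum_k\pm\varepsilon_k$, where the $\varepsilon_k$ are the singular values of the bidiagonal matrix with the fields on the diagonal and the couplings above it [24].

As $T\to0$, all but one of the singular values tend to the numbers $|J_{2k}|/2$. Their full product is $T^L\prod_k|w_{2k-1}|$. The smallest is therefore $T^L(|\Gamma_s|+o(1))$, and

$$
|E_+-E_-|=2T^L(|\Gamma_s|+o(1)).
$$

The state $|s\rangle$ is, up to $O(T)$, an equal superposition of the two eigenvectors. Equation (B1) now gives the theorem. ∎

### 3. Proof of Theorem 4

*Energies through fourth order.* Fix a chain of at least five sites, of either parity. By (a) and (b), the only contribution through order $T^4$ that is nonlinear in the $b_i$ comes from second-order perturbation theory in Eq. (B2). Flipping the pair $(i,i+1)$ reverses $b_{i-1}$ and $b_{i+1}$. With $J_0=J_L=0$, the resulting shift is

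$$
T^4\sum_iJ_i^2h_i^2h_{i+1}^2\,(\alpha_x^2+\alpha_y^2-2\alpha_x\alpha_yb_i)\,\frac{J_{i-1}b_{i-1}-J_{i+1}b_{i+1}}{J_{i-1}^2-J_{i+1}^2}.
$$

Collecting the coefficient of $b_ib_{i+1}$ gives Eq. (13). Up to $O(T^5)$, both eigenvalues of each doublet equal the corresponding value of

$$
\hat E=\sum_i\tilde J_ib_i+T^4\sum_ig_ib_ib_{i+1},\qquad \tilde J_i=J_i/2+O(T).
$$

Here $\tilde J_i$ is polynomial in $T$ and rational in the couplings. By Eq. (B1),

$$
\sup_{|t|\le T^{-9/2}}\|U_I(t)-e^{-i\hat Et}\|\to0. \tag{B3}
$$

*Fixed length.* The unitary $U_0$ does not affect the EE. The part of $\hat E$ that crosses the cut is

$$
\hat E_c=\tilde J_cZ_cZ_{c+1}+T^4g_{c-1}Z_{c-1}Z_{c+1}+T^4g_cZ_cZ_{c+2}.
$$

Hence

$$
S(t)=\mathcal S(\tilde J_ct,ug_{c-1},ug_c)+o(1). \tag{B4}
$$

On compact sets of nonresonant couplings, $\partial\tilde J_c/\partial J_c\to1/2$ and the second derivative is bounded. Integration by parts in $J_c$ shows that the average of $e^{ik\tilde J_ct}$ against a smooth test function supported there tends to zero, for every integer $k\ne0$. Thus $\tilde J_ct$ modulo $2\pi$ becomes uniform and independent of the disorder. This proves the theorem for fixed $L$. The averages converge because $S$ is bounded.

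*Large length.* Put $\ell=10^4$. By passing to subsequences, it remains to treat $c\ge\ell+2$. Apply Theorem 1, with $\lambda=T$, to the odd window $\Lambda=[c-\ell,c+\ell]$. All estimates below hold in probability.

Comparing Eqs. (7) and (B3) for this window shows that $e^{-i(D-\hat E)t}\to1$ uniformly for $|t|\le T^{-9/2}$. Hence $\|D-\hat E\|=o(T^{9/2})$.

Now pass to the frame $W$ in the full chain. The two bonds joining $\Lambda$ to the rest become dressed. By Eq. (A9), each dressed bond is within $O(T^5)$ of an operator that stays on its own side of the cut and avoids the sites $c-1,\dots,c+2$. The full Hamiltonian in this frame is therefore

$$
H_{\rm left}(t)+H_{\rm right}(t)+\hat E_c+\mathcal E(t).
$$

The first two terms act on separate halves and commute with $\hat E_c$. The error $\mathcal E$ acts on $\Lambda$ and its two neighbors, and has norm $o(T^{9/2})$.

Write $\psi=U_I|+\rangle=We^{-i\hat E_ct}\psi'$. Let $\psi_0'$ evolve from $|+\rangle$ under $H_{\rm left}+H_{\rm right}$, and put $\psi_0=e^{-i\hat E_ct}\psi_0'$. For $t=O(T^{-4})$, Duhamel's formula gives

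$$
\|\psi-\psi_0\|=o(1),\qquad \|\psi'-\psi_0'\|=o(1).
$$

To convert these bounds into entropy bounds that are uniform in $L$, we use two published results.

1. A Hamiltonian $\mathcal E$ acting on subsystems of dimension at most $d$ on each side of a cut changes the EE at a rate at most $C\|\mathcal E\|\ln d$, whatever the size of the full system [25].
2. The conditional entropy $S(\mathsf a|\mathsf b)=S(\mathsf{ab})-S(\mathsf b)$ is continuous in trace norm, with a modulus that depends only on the dimension of $\mathsf a$ [26].

The initial state $\psi'(0)=W(0)^\dagger|+\rangle$ has EE $o(1)$, and only a rotated copy of $\mathcal E$ entangles it further. By the first result, $S(\psi')=o(1)$. Also $S(\psi_0')=0$.

Let $\mathsf a$ be the left part of $\Lambda$, and let $\mathsf b$ be the rest of the left half-chain. A unitary on $\Lambda$ leaves the state of $\mathsf b$ unchanged, so

$$
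S(\psi)-S(\psi')=S(\mathsf a|\mathsf b)_\psi-S(\mathsf a|\mathsf b)_{\psi'}.
$$

The same identity holds for $\psi_0$ and $\psi_0'$. The second result then gives $S(\psi)=S(\psi_0)+o(1)$.

Finally, $\psi_0$ differs from $e^{-i\hat E_ct}|+\rangle$ by unitaries acting on the separate halves. Equation (B4) therefore holds again, and the phase equidistributes as before. ∎

## References

[1] D. Marripour and J. Abouie, "Emergence of prethermal time quasicrystalline order in a quasiperiodically driven non-interacting spin chain," arXiv:2604.27250.

[2] V. Khemani, A. Lazarides, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).

[3] D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[4] P. T. Dumitrescu, R. Vasseur, and A. C. Potter, Phys. Rev. Lett. **120**, 070602 (2018).

[5] H. Zhao, F. Mintert, and J. Knolle, Phys. Rev. B **100**, 134302 (2019).

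[6] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).

[7] G. He et al., "Experimental realization of discrete time quasi-crystals," arXiv:2403.17842.

[8] C. W. von Keyserlingk, V. Khemani, and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016).

[9] A.-G. Penner, H. Schmid, L. I. Glazman, and F. von Oppen, "Subharmonic spin correlations and spectral pairing in Floquet time crystals," arXiv:2501.18760.

[10] M. Gallone and B. Langella, "Prethermalization and conservation laws in quasi-periodically-driven quantum systems," arXiv:2306.14022.

[11] M. Gallone and B. Langella, "Polynomial prethermal lifetimes in non smoothly driven quantum systems," arXiv:2510.04137.

[12] D. M. Long, P. J. D. Crowley, and A. Chandran, "Many-body localization with quasiperiodic driving," arXiv:2108.04834.

[13] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[14] "A proof of many-body localization from the limited level attraction assumption," arXiv:2612.37679.

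[15] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, "Absence of normal heat conduction in strongly disordered interacting quantum chains," arXiv:2408.04338.

[16] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, "Rigorous and simple results on very slow thermalization, or quasi-localization, of the disordered quantum chain," arXiv:2308.08462.

[17] A. Agrawal, A. A. Vasista, T. Nag, and S. Choudhury, "Quantum state revivals, time quasicrystals, and entanglement steering in a Fibonacci-driven central-spin model," arXiv:2610.35555.

[18] T. Iadecola and T. H. Hsieh, Phys. Rev. Lett. **120**, 210603 (2018).

[19] S. Choudhury, "Route to extend the lifetime of a discrete time crystal in a finite spin chain without disorder," arXiv:2104.05201.

[20] D. Marripour and J. Abouie, Phys. Rev. B **112**, 174307 (2025).

[21] A. J. Friedman, B. Ware, R. Vasseur, and A. C. Potter, "Topological edge modes without symmetry in quasiperiodically driven spin chains," arXiv:2009.03314.

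[22] P. M. Blekher, H. R. Jauslin, and J. L. Lebowitz, J. Stat. Phys. **68**, 271 (1992).

[23] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **110**, 260601 (2013).

[24] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[25] K. Van Acoleyen, M. Mariën, and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).

[26] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).
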